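# Exponentially accurate cloaking of elastic waves by mass density alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Liu constructed a near-cloak for the Lamé system in dimension $N=2,3$ with error $O(h^N)$. It has density contrast of order at least $h^{-N}$, and its stiffness tensor degenerates and lacks the minor symmetries. We construct a cloak whose stiffness is exactly that of the isotropic background and whose density is layered, with contrast $\kappa$. At a prescribed frequency its error is at most $C\exp(-c\sqrt\kappa/\log^{10}\kappa)$, uniformly in the cloaked content. No radial density of contrast $\kappa$ does better than $c\exp(-C\sqrt\kappa)$. We also prove that coatings with vanishing elastic scattering coefficients exist to every order at a fixed frequency.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N=2,3$, be a bounded smooth domain. Consider

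$$\nabla\cdot(\mathcal C:\nabla u)+\omega^2\rho u=0\ \text{ in }\Omega,\qquad (\mathcal C:\nabla u)\mathbf n=\psi\ \text{ on }\partial\Omega. \tag{1}$$

The Neumann-to-Dirichlet map $\Lambda:\psi\mapsto u|_{\partial\Omega}$ is *well defined* if (1) is solvable for every $\psi$ and the trace is unique. Its norm is taken from $H^{-1/2}(\partial\Omega)^N$ to $H^{1/2}(\partial\Omega)^N$.

The background has density $1$ and isotropic stiffness $\mathcal C^0$, with Lamé constants $\mu>0$ and $N\lambda+2\mu>0$. Its map is $\Lambda_0$. We write
$$\mathcal L=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div},\qquad \sigma=\mu/(\lambda+2\mu)\in(0,1).$$

A *content* of a subdomain is a pair of bounded coefficients $(\mathcal C,\rho)$ with $\operatorname{Im}\rho\ge0$, where $\mathcal C$ is real, has the major symmetry, and satisfies Gårding's inequality on $H^1$ of that subdomain. None of our constants depends on the content.

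### Known results

Hu and Liu [7, Theorem 5.1] proved
$$\|\Lambda-\Lambda_0\|\le Ch^N \tag{2}$$
uniformly in the content. Their cloak blows up a region of size $h$ and includes a lossy layer, following the acoustic scheme of [9]. The density in that layer is of order $h^N$. Lin [12] extended the scheme to residual stress. Craster, Diatta, Guenneau and Hutridurga [3] studied near-cloaks in the Cosserat and Willis frameworks.

The best rates I know for elasticity are those of Abbas, Ammari, Hu, Wahab and Ye [1] for $N=2$, and of Liu, Tsui, Wahab and Wang [13] for $N=3$. Following Ammari, Kang, Lee and Lim [2], they obtain higher powers of $h$ in the far field, given a coating of a cavity that cancels the leading scattering coefficients. To my knowledge, such elastic coatings had not been proved to exist to all orders. For the static conductivity equation, existence to all orders was proved by Sun and Deng [15]. See [4] for noncircular coatings and [5] for isotropic laminates. Each of these estimates is a fixed power of $h$.

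Quadrelli, Craster, Kadic and Braghin [14] proposed an approximate elastic cloak that changes only the density, and tested it numerically. For the scalar Schrödinger equation, Greenleaf, Kurylev, Lassas and Uhlmann [6] constructed approximately cloaking potentials.

### New results

Fix $0<R_1<R_2$ with $\overline{B_{R_2}}\subset\Omega$, and a finite set $\mathcal W\subset(0,\infty)$ of frequencies. Assume:

- **(H1)** For $\omega\in\mathcal W$, $\omega^2$ is not a traction-free eigenvalue of $-\mathcal L$ in $\Omega$.
- **(H2)** $\sigma\omega^2\ne\omega'^2$ for all $\omega,\omega'\in\mathcal W$.

For a single frequency, (H2) is automatic and (H1) is the hypothesis of [7]. In Theorems 1 and 2, the stiffness is $\mathcal C^0$ outside $B_{R_1}$ and the density is $1$ outside $B_{R_2}$. Constants depend only on $\Omega,R_1,R_2,\lambda,\mu,\mathcal W$.

**Theorem 1.** *For every sufficiently large $\kappa$ there is a density $\rho_\kappa$ on $B_{R_2}\setminus B_{R_1}$, constant on each of at most $C\sqrt\kappa$ concentric layers, with*
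$$1\le\operatorname{Re}\rho_\kappa\le\kappa,\qquad 0\le\operatorname{Im}\rho_\kappa\le1,$$
*and with the following property. For every content of $B_{R_1}$ and every $\omega\in\mathcal W$, the map $\Lambda$ is well defined and*
$$\|\Lambda-\Lambda_0\|\le C\exp\Big(-\frac{c\sqrt\kappa}{\log^{10}\kappa}\Big).$$

The power $\sqrt\kappa$ is optimal among radial densities.

**Theorem 2.** *Let $\omega\in\mathcal W$ and $\kappa\ge1$. Let $\rho$ be any radial density on $B_{R_2}\setminus B_{R_1}$ with $|\rho|\le\kappa$. For at least one of the contents $(\mathcal C^0,1)$ and $(\mathcal C^0,1+\mathrm i)$, either $\Lambda$ is not well defined or $\|\Lambda-\Lambda_0\|\ge c\,e^{-C\sqrt\kappa}$.*

The geometry of [7] consists of a smooth domain $D\Subset\Omega$ containing $0$, and orientation-preserving bi-Lipschitz maps $F_h:\Omega\to\Omega$ that fix $\partial\Omega$ pointwise and equal $x/h$ on $hD$. The cloaked region is $\frac12D$.

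**Corollary 3.** *In this geometry, for small $h$, there is a cloak in $\Omega\setminus\frac12\overline D$ such that, for every content of $\frac12D$ and every $\omega\in\mathcal W$,*
$$\|\Lambda-\Lambda_0\|\le C\exp\big(-c\,h^{-N/2}|\log h|^{-10}\big).$$
*Its stiffness is a push-forward of $\mathcal C^0$ that does not depend on $h$. Its density satisfies $\operatorname{Im}\rho\ge0$ and $c\le\operatorname{Re}\rho\le|\rho|\le Ch^{-N}$. The constants may also depend on the geometry.*

Thus the density contrast that gives $h^N$ in (2) suffices for an error smaller than every power of $h$.

**Theorem 4.** *Assume only (H2). For every large $M$, the traction-free cavity $B_{R_1}\subset\mathbb R^N$ has a coating inside $B_{R_2}$ that scatters no incident pressure or shear wave of angular degree at most $M$, at any $\omega\in\mathcal W$. The coating has at most $CM\log^{10}M$ homogeneous layers, each with stiffness $\mathcal C^0$ and real density in $[1,CM^2\log^{20}M]$.*

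Our designs depend on $\mathcal W$, whereas the design in [7] does not depend on the frequency. We claim no broadband estimate. Likewise, Theorem 4 concerns fixed frequencies, and not the low-frequency expansions also studied in [1, 13].

### Method

We treat the radius as time and the density as a control that acts on all angular modes at once. A periodic mirror shields the content from the first $M$ modes. A matching shell then converts the mirror's response exactly into that of free space. Weak damping prevents resonances in the remaining modes.

Cancelling finitely many modes is the idea of [2], and the use of dissipation comes from [7, 9]. Section 3 uses standard accessibility and recurrence arguments from control theory [8, 10]. Addressing many systems by their resonant frequencies is familiar from ensemble control [11]. We prove all the control statements that we need.

## 2. Radial transfer matrices

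Let $Y$ be a real normalized spherical harmonic of degree $n$, and let $\nu=\nu_n=\sqrt{n(n+N-2)}$. Then $n\le\nu_n\le2n$ and $\nu_{n+1}-\nu_n\ge1$. A mode of degree $n$ is a field
$$u=v_1(r)Ye_r+v_2(r)\nu^{-1}\nabla_SY+v_3(r)\nu^{-1}e_r\times\nabla_SY .$$
The third term is absent if $N=2$. If $n=0$, the second term is $v_2Ye_\theta$ for $N=2$, and only the first term is present for $N=3$.

Put $\mathsf d=v_1'+((N-1)v_1-\nu v_2)/r$ and $\mathsf c=v_2'+(v_2-\nu v_1)/r$. The components of $\mathcal Lu$ are
$$(\lambda+2\mu)\mathsf d'+\frac{\mu\nu\mathsf c}r,\qquad \frac{(\lambda+2\mu)\nu\mathsf d}r+\mu\Big(\mathsf c'+\frac{N-2}r\mathsf c\Big),\qquad \mu\Big(v_3''+\frac2rv_3'-\frac{\nu^2}{r^2}v_3\Big).$$

For small $\varepsilon>0$, write $r=r_0e^{\varepsilon t}$, let a dot denote $d/dt$, and set
$$\xi=\varepsilon\nu,\qquad \varrho=\frac{\varepsilon^2r^2\rho}\mu,\qquad \beta=\frac{1-\sigma}{\sqrt\sigma},\qquad \beta'=\frac{N/2+\sigma(2-N/2)}{\sqrt\sigma},$$
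$$x=r^{N/2-1}\big(\sqrt{\lambda+2\mu}\,v_1,\sqrt\mu\,v_2,\sqrt\mu\,v_3\big),\qquad y=(\dot x_1-\beta\xi x_2,\ \dot x_2,\ \dot x_3).$$
Substitution turns $\mathcal Lu+\omega^2\rho(r)u=0$ into $\dot x=H_y$, $\dot y=-H_x$, where
$$\begin{aligned}H={}&\tfrac12|y|^2+\tfrac12\omega^2\varrho\,(\sigma x_1^2+x_2^2+x_3^2)+\beta\xi x_2y_1-\tfrac12\xi^2\big(\sigma x_1^2+(2-\sigma)x_2^2+x_3^2\big)\\&+\beta'\varepsilon\xi x_1x_2-\tfrac12\varepsilon^2\big(\tfrac{N^2}4x_1^2+(2-\tfrac N2)^2(x_2^2+x_3^2)\big).\end{aligned} \tag{3}$$

We keep all three components in (3) even when some are physically absent; the absent ones decouple. We also take the direct sum of (3) over $\omega\in\mathcal W$. The indices $1,2,3$ refer to any one frequency, and $i$ runs over all $3|\mathcal W|$ coordinate planes $(x_i,y_i)$.

Each frequency has two invariant *channels*: planes 1 and 2 together, and plane 3. Let $\mathbb L$ be the compact connected manifold of direct sums of real Lagrangian subspaces, one in each channel. Let $\mathbb L_0\subset\mathbb L$ consist of the sums of lines, one in each plane, with the same line in planes 2 and 3 of each frequency.

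A *layer* $(p,\ell)$, with $p\in\{1,2\}$ and length $\ell>0$, is a shell $r_0<r<r_0e^{\varepsilon\ell}$ with constant density
$$\rho=\mu p/(\varepsilon r_0)^2. \tag{4}$$
In it, $\varrho=pe^{2\varepsilon t}$ for $0<t<\ell$. A *stack* is a finite sequence of adjacent layers, and its length is $\sum\ell_j$.

The variables $(x,y)$ are continuous across interfaces. The outward transfer matrix $T(\xi,\varepsilon)$ of a stack is real and symplectic in each channel. It is smooth in $(\xi,\varepsilon,\ell_j)$, including at $\varepsilon=0$. It does not depend on the radius at which the stack starts.

The core of the paper is the following result, proved in Sections 3–6.

**Proposition 5 (exact matching).** *There is $c_0>0$ such that the following holds for small $\varepsilon$, with*
$$M=\lfloor c_0\,\varepsilon^{-1}\log^{-10}(1/\varepsilon)\rfloor .$$
*Given $L_0,L_0'\in\mathbb L_0$ and $L_n,L_n'\in\mathbb L$ for $1\le n\le M$, there is a stack with*
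$$T(\varepsilon\nu_n,\varepsilon)L_n=L_n'\qquad(0\le n\le M).$$
*Its length and its number of layers depend only on $\varepsilon$, and both are $o(1/\varepsilon)$.*

## 3. Prescribing a transfer matrix to second order

We identify quadratic Hamiltonians with the matrices of their linear flows. Define the following spaces, each summed over the frequencies:

- $\mathfrak g_0$: the forms $Q_1(x_1,y_1)+Q(x_2,y_2)+Q(x_3,y_3)$, with $Q_1,Q$ quadratic;
- $\mathfrak g_1$: the bilinear forms in $(x_1,y_1)$ and $(x_2,y_2)$;
- $\mathfrak g_2$: the forms $\sum_iQ_i(x_i,y_i)$, with each $Q_i$ quadratic.

Modulo $\xi^3$, the space $\mathfrak g=\mathfrak g_0+\xi\mathfrak g_1+\xi^2\mathfrak g_2$ is a Lie algebra. Let $G$ be the corresponding connected group of matrices over $\mathbb R[\xi]/(\xi^3)$. It has the closed normal subgroup $\mathcal N=I+\xi^2\mathfrak g_2$. For $Z\in\mathfrak g_2$, let $Z^\flat$ be its lower left block in the splitting $(x,y)$. This block is diagonal.

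The Hamiltonian (3) lies in $\mathfrak g$ for every $\varepsilon$. Hence the *jet* of a stack, meaning $T$ modulo $\xi^3$, lies in $G$. At $\varepsilon=0$ a layer has jet $e^{\ell X_p}$. Here $X_p=X+pX'$ is the first line of (3) with $\varrho=p$, and
$$X'=\tfrac12\sum_i b_ix_i^2,\qquad (b_1,b_2,b_3)=(\sigma\omega^2,\omega^2,\omega^2).$$

**Lemma 6.** *The elements $(X_1,1)$ and $(X_2,1)$ generate $\mathfrak g\oplus\mathbb R$.*

*Proof.* Let $\mathfrak h$ be the algebra generated by $X$ and $X'$. With the Poisson bracket,
$$\big\{\tfrac12\textstyle\sum t_ix_i^2,\{X',X\}\big\}=\sum t_ib_ix_i^2 .$$
So $\sum b_i^kx_i^2\in\mathfrak h$ for all $k\ge1$. By (H2) and the Vandermonde determinant, $\mathfrak h$ contains $x_1^2$ and $x_2^2+x_3^2$ for each frequency separately.

Fix a frequency. Then $E=\frac12\{x_2^2+x_3^2,X\}=x_2y_2+x_3y_3$ lies in $\mathfrak h$. So do the components of $X$ in the eigenspaces of $\{E,\cdot\}$. The eigenvalues $2,-1,-2$ give
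$$y_2^2+y_3^2,\qquad \xi x_2y_1,\qquad \xi^2\big((2-\sigma)x_2^2+x_3^2\big),$$
where we used $\beta\neq0$. Bracketing $\xi x_2y_1$ with $x_1^2$ and $y_2^2+y_3^2$ gives all of $\xi\mathfrak g_1$.

Next, $\frac12\{x_1^2,X\}=x_1y_1+\beta\xi x_1x_2$, so $x_1y_1\in\mathfrak h$. The component of $X$ with eigenvalue $2$ under $\{x_1y_1,\cdot\}$ is $y_1^2/2$. Thus $\mathfrak g_0\subset\mathfrak h$.

Brackets within $\xi\mathfrak g_1$ give $\xi^2$ times every quadratic form in plane 1 or in plane 2. Hence $\xi^2x_3^2\in\mathfrak h$, and brackets with $y_2^2+y_3^2$ give the rest of $\xi^2\mathfrak g_2$. So $\mathfrak h=\mathfrak g$.

Finally, $[\mathfrak g_0,\mathfrak g]=\mathfrak g$. Therefore the iterated brackets of the $(X_p,1)$ span $\mathfrak g\oplus0$, and the lemma follows. ∎

Call $g\in G$ *realizable* if, for some $p_1,\dots,p_k$, the map
$$(\ell_1,\dots,\ell_k)\mapsto\Big(e^{\ell_kX_{p_k}}\cdots e^{\ell_1X_{p_1}},\ \sum\ell_j\Big)\in G\times\mathbb R \tag{5}$$
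is a submersion at a point of $(0,\infty)^k$ where its first component is $g$. The implicit function theorem gives:

**(R)** If $g_*$ is realizable, then for all $(g,\varepsilon)$ near $(g_*,0)$ there is a stack whose jet is exactly $g$. Its number of layers and its total length are fixed, and the $\ell_j$ are smooth in $(g,\varepsilon)$. In particular, $(T-g)/\xi^3$ is smooth in $(g,\xi,\varepsilon)$.

**Lemma 7.**

*(a) Every coset of $\mathcal N$ in $G$ contains a realizable element.*

*(b) There are realizable elements $I+\xi^2Z$ with all diagonal entries of $Z^\flat$ arbitrarily large and positive.*

*Proof.* Let $\mathcal S$ be the semigroup of all first components in (5), and let $\mathcal S^\circ$ be the set of realizable elements. Then $\mathcal S^\circ$ is open and $\mathcal S\mathcal S^\circ\subset\mathcal S^\circ$.

To see that $\mathcal S^\circ\ne\emptyset$, choose a word and a point where (5) has the largest possible rank. Locally its image is a submanifold. Both right-invariant fields $(X_p,1)$ are tangent to this submanifold, since otherwise appending a short layer would raise the rank. By Lemma 6 the rank is full.

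Let $X_p^0$ be $X_p$ at $\xi=0$. Its block in plane $i$ is $\left(\begin{smallmatrix}0&1\\-pb_i&0\end{smallmatrix}\right)$. Since $b_1\ne b_2$, the map $\operatorname{ad}X_p^0$ is invertible on $\mathfrak g_1$. On $\mathfrak g_2$ it is semisimple, with kernel spanned by these blocks. So conjugation by an element of $G$ equal to $I$ modulo $\xi$ takes $X_p$ to $X_p^0+\xi^2Z_p$, where the $i$-th block of $Z_p$ is a real multiple $z_i$ of that of $X_p^0$.

From (3), the eigenvalues of the matrix $X_p(\xi)$ are $\pm\mathrm i\sqrt{pb_i-\xi^2}$. They are simple in each channel for small $\xi$. Comparing expansions gives $z_i=-1/(2pb_i)$, so $Z_p^\flat=\frac12I$. Thus
$$e^{\ell X_p}=(I+\ell\xi^2Z_p)\,u_p(\ell),$$
where $u_p$ is a one-parameter subgroup with compact closure. In particular, $u_p(\ell)\to I$ along some sequence $\ell\to\infty$.

(a) By this recurrence, the closure of the image of $\mathcal S$ in $G/\mathcal N$ contains the inverses of its generators. It is therefore a subgroup. It has interior points, so it is all of $G/\mathcal N$. For any $g$, the open set $g(\mathcal S^\circ)^{-1}\mathcal N$ thus meets $\mathcal S$. This means that $g\mathcal N$ meets $\mathcal S\mathcal S^\circ\subset\mathcal S^\circ$.

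(b) By (a), choose $g=I+\xi^2Z\in\mathcal S^\circ$. For arbitrarily large $\ell$ we have $u_1(\ell)^{-1}g\in\mathcal S^\circ$. Multiplying by $e^{\ell X_1}$ gives $I+\xi^2(Z+\ell Z_1)\in\mathcal S^\circ$. ∎

## 4. A cell that distinguishes the modes

We next build a stack of length $O(m)$ that rotates a mode through angles of order $2^m\xi$. This exponential gain lets a thin shell distinguish neighbouring degrees.

Let $\mathcal R$ be the following set of linear forms in $a=(a_i)$:

- the sums $a_i+a_{i'}$, with $i,i'$ in the same channel and $i=i'$ allowed;
- for each frequency, one of $\pm(a_1-a_2)$, with the sign chosen below.

These forms are pairwise non-proportional.

The symbol $\mathcal O(1)$ denotes a smooth function of $(\zeta,s,w)$, or of $\xi$, each of whose derivatives is bounded uniformly in $\varepsilon$ and $m$, up to and including $\zeta=0$.

**Lemma 8.** *There are $s_0,w_0,\zeta_0>0$ and a segment $a(s)$, $0\le s\le s_0$, such that*
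$$\alpha(a(s))>0,\qquad \partial_s\log\frac{\alpha(a(s))}{\alpha'(a(s))}\ne0\qquad(\alpha\ne\alpha'\in\mathcal R). \tag{6}$$
*Moreover, for small $\varepsilon$, large integers $m$, $0\le s\le s_0$ and $|w|\le w_0$, there is a stack, called a cell, with the following properties.*

1. *Its length and number of layers are at most $Cm$ and do not depend on $(s,w)$.*
2. *At $\xi=0$, its transfer matrix preserves $\{y=0\}$.*
3. *For $\zeta=2^m\xi\in(0,\zeta_0]$, in the variables $(x,\hat y)$ with $\hat y=2^my/\xi$, its transfer matrix is*
$$\hat T(\zeta,s,w)=e^{wV}(I+\zeta A_s)+\zeta^2\mathcal O(1),\qquad A_s=\begin{pmatrix}0&-I\\ \operatorname{diag}(a_i(s)^2)&0\end{pmatrix}, \tag{7}$$
*where $V$ has Hamiltonian $x\cdot\hat y+\sum_{\omega}x_1x_2$.*

*Proof.* The matrices $S=\left(\begin{smallmatrix}2I&0\\0&I/2\end{smallmatrix}\right)$ and $\Sigma=\left(\begin{smallmatrix}I&-I\\0&I\end{smallmatrix}\right)$ lie in $G$. By Lemma 7(a) and (R), there are stacks with transfer matrices
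$$T_+=(I+E_+)S,\qquad T_0=(I+E_0)\Sigma,\qquad T_-=S^{-1}(I+E_-), \tag{8}$$
where $E_\bullet=\xi^2Z_\bullet+\xi^3\mathcal O(1)$ and the $Z_\bullet\in\mathfrak g_2$ are fixed. Write $E^{(j)}=S^jES^{-j}$. Then
$$T_+^mT_0T_-^m=(I+E_+^{(0)})\cdots(I+E_+^{(m-1)})\,(I+E_0^{(m)})\,S^m\Sigma S^{-m}\,(I+E_-^{(m-1)})\cdots(I+E_-^{(0)}).$$

Conjugation by $S^j$ multiplies the upper right block by $4^j$ and the lower left block by $4^{-j}$. Passing to $\hat y$ multiplies these blocks by $4^{-m}\zeta$ and $4^m/\zeta$, respectively. Also $\xi^2=4^{-m}\zeta^2$. So in the new variables, for $0\le j\le m$,
$$S^m\Sigma S^{-m}=\begin{pmatrix}I&-\zeta I\\0&I\end{pmatrix},\qquad E_\bullet^{(j)}=4^{-j}\left[\zeta\begin{pmatrix}0&0\\Z_\bullet^\flat&0\end{pmatrix}+\zeta^2\mathcal O(1)\right].$$
Since $\sum4^{-j}<\infty$, the product is
$$I+\zeta\begin{pmatrix}0&-I\\K_m&0\end{pmatrix}+\zeta^2\mathcal O(1),$$
where $K_m$ is diagonal and tends to $K_\infty=\frac43(Z_+^\flat+Z_-^\flat)$.

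By Lemma 7(b), choose a realizable $I+\xi^2Z_*$ with $K_\infty+Z_*^\flat>0$. Choose a positive vector $a(0)$ with distinct entries such that $\operatorname{diag}(a_i(0)^2)$ is close to $K_\infty+Z_*^\flat$. Fix the signs in $\mathcal R$ so that all the forms are positive at $a(0)$. They are pairwise non-proportional, so (6) holds at $s=0$ for every direction $a'(0)$ outside finitely many hyperplanes. It then holds on a short segment.

Let $Z$ agree with $Z_*$, except that $Z^\flat=\operatorname{diag}(a_i(s)^2)-K_m$. Let $V_m\in\mathfrak g$ have Hamiltonian $x\cdot y+2^{-m}\xi\sum_\omega x_1x_2$. For large $m$ and small $s_0,w_0$, the jet $e^{wV_m}(I+\xi^2Z)$ is close to $I+\xi^2Z_*$. By (R), we may append a stack with this jet.

In the new variables, $V_m$ becomes $V$, and a remainder $\xi^3\mathcal O(1)$ becomes $\zeta^2\mathcal O(1)$. This proves (7). At $\xi=0$ the whole cell has the block upper triangular matrix $\operatorname{diag}(e^wI,e^{-w}I)S^m\Sigma S^{-m}$, which gives property 2. Property 1 follows from (R). ∎

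## 5. A product estimate

Our controls need not be small in $\ell^1$. The following dyadic argument, of Rademacher–Menshov type, needs only a bound on their Fourier transform $\hat w(\theta)=\sum_jw_je^{\mathrm ij\theta}$.

**Lemma 9.** *Let $J=2^D$ with $D\ge1$, and let $w_1,\dots,w_J$ be real with $\sup|\hat w|\le\eta$. Suppose that*
$$F_j=w_j\sum_\iota e^{\mathrm ij\varphi_\iota}N_\iota+O(w_j^2),$$
*where the $\varphi_\iota$ are real and the matrices $N_\iota$ satisfy $\sum_\iota\|N_\iota\|\le C$. If $D^2\eta$ is small enough, then*
$$(I+F_J)\cdots(I+F_1)=I+\sum_\iota\hat w(\varphi_\iota)N_\iota+O(D^3\eta^2).$$

*Proof.* Let $H=2^p\le J$ and $K(t)=\sum_{j=1}^He^{-\mathrm ijt}$. For a dyadic interval $\mathcal I=\{kH+1,\dots,(k+1)H\}$,
$$w_{\mathcal I}(\varphi):=\sum_{j\in\mathcal I}w_je^{\mathrm ij\varphi}=\frac1{2\pi}\int_0^{2\pi}\hat w(\varphi+t)K(t)e^{-\mathrm ikHt}\,dt.$$
These integrals are unchanged if $\hat w(\varphi+t)K(t)$ is averaged over its $H$ translates by multiples of $2\pi/H$. Since $|K(t)|\le\min(H,\pi/|t|)$ on $[-\pi,\pi]$, that average is bounded by $CD\eta$. Bessel's inequality gives $\sum_{|\mathcal I|=H}|w_{\mathcal I}(\varphi)|^2\le CD^2\eta^2$. Hence the matrices $W_{\mathcal I}=\sum_\iota w_{\mathcal I}(\varphi_\iota)N_\iota$ satisfy
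$$\sum_{|\mathcal I|=H}\|W_{\mathcal I}\|^2\le q:=CD^2\eta^2 .$$

Write the ordered product over $\mathcal I$ as $I+W_{\mathcal I}+E_{\mathcal I}$, and set $e_p=\sum_{|\mathcal I|=2^p}\|E_{\mathcal I}\|$. By Parseval's identity, $e_0\le C\sum w_j^2\le q$, after enlarging the constant in $q$. If $\mathcal I$ has first half $\mathcal I'$ and second half $\mathcal I''$, then
$$E_{\mathcal I}=E_{\mathcal I'}+E_{\mathcal I''}+(W_{\mathcal I''}+E_{\mathcal I''})(W_{\mathcal I'}+E_{\mathcal I'}).$$
So $e_{p+1}\le e_p+q+e_p^2$. If $(2D+1)^2q\le1$, induction gives $e_p\le(2p+1)q$ for $p\le D$. The case $p=D$ is the claim. ∎

## 6. Proof of Proposition 5

Put $d=\log(1/\varepsilon)$. Choose $m$ with $d^{10}\le2^m<2d^{10}$, and set $\delta=2^m\varepsilon$. In Steps 1–3 we decrease $\zeta_0$, independently of $\varepsilon$. We then take $c_0=\zeta_0/4$, so that $\zeta_n:=\delta\nu_n\le\zeta_0$ for $n\le M$.

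Steps 1–5 treat the degrees $1\le n\le M$ using cells only. For degree $n$ we use the variables $(x,\hat y)$. This rescaling maps $\mathbb L$ onto itself. Fix a Riemannian metric on $\mathbb L$ in these variables.

### Step 1. Cells with $w=0$

Let $U=\hat T(\zeta,s,0)=I+\zeta(A_s+\zeta\mathcal O(1))$. In each channel, $A_s$ has simple eigenvalues $\pm\mathrm ia_i(s)$. So $U$ has eigenvalues $1\pm\mathrm i\zeta a_i+\zeta^2\mathcal O(1)$. Its spectral projections $\Pi_{\pm i}(\zeta,s)$ are $\mathcal O(1)$, and at $\zeta=0$ they are those of $A_s$.

The spectrum in each channel is invariant under $z\mapsto1/\bar z$. This map moves each eigenvalue by $O(\zeta^2)$, while the gaps are at least $c\zeta$. Hence it fixes each eigenvalue. The eigenvalues are therefore $e^{\pm\mathrm i\theta_i}$, with real phases
$$\theta_i(\zeta,s)=\zeta\big(a_i(s)+\zeta\mathcal O(1)\big). \tag{9}$$

The matrix $U$ is an isometry for the norm $\big(\sum_{\pm,i}|\Pi_{\pm i}v|^2\big)^{1/2}$. These norms are uniformly equivalent to the Euclidean norm. Replacing $s$ by $s'$ changes them by a factor of at most $1+C|s-s'|$. Consequently:

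**(B)** For fixed $\zeta$, any product of matrices $U(\zeta,s)$ along a sequence of values of $s$ with total variation at most $2$ is uniformly bounded, and so is its inverse.

### Step 2. The control directions

By (7),
$$\hat T(\zeta,s,w)=\big(I+w\tilde V+O(w^2)\big)U,$$
where $\tilde V=V+O(\zeta)$ is Hamiltonian. For complex numbers $\gamma_{ii'}=\gamma_{i'i}$, indexed by pairs in the same channel, put
$$\Gamma_{\zeta,s}(\gamma)=2\operatorname{Re}\sum_{i,i'}\gamma_{ii'}\,\Pi_{-i}\tilde V\Pi_{i'} .$$
This matrix is Hamiltonian. Indeed, it is a real combination of Fourier components of $\tilde V$ under conjugation by the symplectic torus $\{\sum_i2\operatorname{Re}(e^{\mathrm it_i}\Pi_i)\}$.

We claim that for every $L\in\mathbb L$, the infinitesimal action
$$\gamma\mapsto\Gamma_{\zeta,s}(\gamma)\cdot L\in T_L\mathbb L \tag{10}$$
has a uniformly bounded real-linear right inverse. By compactness, and since $\Gamma_{\zeta,s}=\Gamma_{0,s}+O(\zeta)$, it suffices to prove surjectivity at $\zeta=0$.

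At $\zeta=0$ the torus multiplies $z_i=a_i^{1/2}x_i+\mathrm ia_i^{-1/2}\hat y_i$ by $e^{\mathrm it_i}$. The Hamiltonian of $V$ is
$$\tfrac12\sum_i\operatorname{Im}z_i^2+\sum_\omega(a_1a_2)^{-1/2}\operatorname{Re}z_1\operatorname{Re}z_2 .$$
Every monomial $z_iz_{i'}$ within a channel occurs here with nonzero coefficient. So the Hamiltonians of the matrices $\Gamma_{0,s}(\gamma)$ are all the forms $\operatorname{Re}Q(z)$, with $Q$ a complex quadratic form on each channel.

The tangent space to a Lagrangian Grassmannian at $L$ is the space of real quadratic forms on $L$, and a Hamiltonian acts by restriction to $L$. A real basis of a Lagrangian subspace is a complex basis in the coordinates $z$. Hence every real quadratic form on it extends to a complex quadratic form $Q$. This proves the claim.

### Step 3. Separating the resonances

For $\alpha\in\mathcal R$, put $\theta_{n,\alpha}(s)=\alpha(\theta(\zeta_n,s))$. By (6) and (9), for small $\zeta_0$,
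$$c\delta n\le\theta_{n,\alpha}\le\min(C\delta n,1),\qquad \theta_{n+1,\alpha}-\theta_{n,\alpha}\ge c\delta,$$
$$\big|\partial_s\log(\theta_{n,\alpha}/\theta_{n',\alpha'})\big|\ge c\qquad(\alpha\ne\alpha').$$
For small $\tau>0$, call $n$ *isolated at $s$* if
$$|\theta_{n,\alpha}(s)-\theta_{n',\alpha'}(s)|\ge\tau\delta\quad\text{for all }\alpha\text{ and all }(n',\alpha')\ne(n,\alpha),\ 1\le n'\le M.$$

A violation requires $\alpha'\ne\alpha$, $n'\le Cn$ and $|\log(\theta_{n,\alpha}/\theta_{n',\alpha'})|\le C\tau/n$. For given $\alpha,\alpha',n'$, this confines $s$ to an interval of length $C\tau/n$. So the set of $s$ at which $n$ is not isolated has measure at most $C_1\tau$.

Let $k\le d^5$ be a large integer, to be fixed in Step 5. No constant below depends on $k$. Set $\tau=1/(2C_1k)$. Then each $n$ is isolated on at least half of $[0,1/k]$.

Choose $B=\lfloor\log_2M\rfloor+1\le Cd$ independent uniform points in $[0,1/k]$. The expected number of degrees isolated at none of them is at most $M2^{-B}<1$. We can therefore fix
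$$0\le s_1\le\dots\le s_B\le1/k$$
and indices $b(n)$ such that each $n$ is isolated at $s_{b(n)}$.

### Step 4. Exact small moves

Let $\eta=c_2d^{-4}$, and let $J$ be the least power of two with
$$\Theta:=J\tau\delta\ge C_2\sqrt d .$$
The constants $c_2$ (small) and $C_2$ (large) are chosen below. For small $\varepsilon$ we have $J\le1/\varepsilon$.

A *round* consists of $B$ consecutive blocks. Block $b$ consists of $J$ cells with $s=s_b$. Write $U_{n,b}=U(\zeta_n,s_b)$ and
$$Q_{n,b}=U_{n,b}^J\cdots U_{n,1}^J,\qquad Q_{n,0}=I,\qquad Q_n=Q_{n,B}.$$

**Claim.** *If $K_n,K_n'\in\mathbb L$ and $\operatorname{dist}(K_n,K_n')\le\eta$ for all $n$, then some round maps $K_n$ to $Q_nK_n'$ for all $n$.*

Define weights $\chi_1,\dots,\chi_J$ by $\hat\chi(\theta)=\big(\frac2J\sum_{j=1}^{J/2}e^{\mathrm ij\theta}\big)^2$. Then $\hat\chi(0)=1$, and $|\hat\chi(\theta)|\le\min(1,C(J\theta)^{-2})$ on $[-\pi,\pi]$.

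Suppose we are given coefficients $\gamma^n=(\gamma^n_{ii'})$ of size $O(\eta)$. In the $j$-th cell of block $b$, use
$$w_j=2\chi_j\operatorname{Re}\sum_{n:\,b(n)=b}\ \sum_{i\le i'}\gamma^n_{ii'}\,e^{-\mathrm ij(\theta_i+\theta_{i'})(\zeta_n,s_b)},$$
where $i,i'$ lie in the same channel.

Each frequency in this sum, and its negative, is at distance at least $\tau\delta$ from every other entry of the list $0,\pm\theta_{n',\alpha'}(s_b)$. All these entries lie in $[-1,1]$. Summing the tails of $\hat\chi$ gives three facts:

- $\sup|\hat w|\le C\eta$, and hence $|w_j|\le C\eta\le w_0$.
- At $(\theta_i+\theta_{i'})(\zeta_n,s_b)$ with $b(n)=b$, we have $\hat w=\gamma^n_{ii'}+O(\eta\Theta^{-2})$. At the negative of this point, $\hat w$ takes the conjugate value.
- At all other entries of the list, $\hat w=O(\eta\Theta^{-2})$.

With $U=U_{n,b}$, the transfer matrix of block $b$ in degree $n$ is $U^JP_{n,b}$. Here $P_{n,b}$ is the ordered product of the factors
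$$I+w_jU^{-j}\tilde VU^j+O(w_j^2).$$
Use signed indices $\iota,\iota'$ in the same channel, with $\theta_{-i}=-\theta_i$. Then
$$U^{-j}\tilde VU^j=\sum_{\iota,\iota'}e^{\mathrm ij(\theta_{\iota'}-\theta_\iota)}\Pi_\iota\tilde V\Pi_{\iota'},$$
and all these frequencies belong to the list. Lemma 9 gives
$$P_{n,b}=I+\mathbf 1_{b=b(n)}\,\Gamma_{\zeta_n,s_b}(\gamma^n)+O(\eta\Theta^{-2}+d^3\eta^2).$$

The whole round has matrix $Q_nP_n$, where $P_n$ is the ordered product of the matrices $Q_{n,b-1}^{-1}P_{n,b}Q_{n,b-1}$. By (B), with $b=b(n)$,
$$P_n=I+Q_{n,b-1}^{-1}\,\Gamma_{\zeta_n,s_b}(\gamma^n)\,Q_{n,b-1}+O(d\eta\Theta^{-2}+d^4\eta^2). \tag{11}$$

Now let $v=(v_n)$, with $v_n\in T_{K_n}\mathbb L$ and $|v_n|\le2\eta$. By (10) and (B), we can choose $\gamma^n=O(\eta)$, linear in $v_n$, so that the second term of (11) acts at $K_n$ as $v_n$. In normal coordinates at $K_n$, the subspace $P_nK_n$ is then $v_n+e_n(v)$. The function $e_n$ is continuous, and
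$$|e_n(v)|\le C(d\eta\Theta^{-2}+d^4\eta^2)\le C(C_2^{-2}+c_2)\eta\le\eta$$
for suitable $c_2$ and $C_2$.

Let $v_n^*$ be the coordinate of $K_n'$, so that $|v_n^*|\le\eta$. The map $v\mapsto v^*-e(v)$ sends the product of the closed balls of radius $2\eta$ into itself. Brouwer's theorem gives a fixed point. At that point $P_nK_n=K_n'$ for all $n$, which proves the claim.

### Step 5. Arbitrary moves

By (B), the matrices $Q_n^j$ with $|j|\le k$ act on $\mathbb L$ with a uniform Lipschitz constant $C_3$. Fix
$$k=\lceil C_3\operatorname{diam}(\mathbb L)/\eta\rceil=O(d^4).$$
Join $L_n$ to $Q_n^{-k}L_n'$ by points $L_{n,0},\dots,L_{n,k}$ at successive distances at most $\operatorname{diam}(\mathbb L)/k$.

By the claim, round $j$ can be chosen to map $Q_n^{j-1}L_{n,j-1}$ to $Q_n^jL_{n,j}$ for all $n$. So the $k$ rounds map $L_n$ to $L_n'$. Since $J\le Cd^{9/2}/\delta$, their total length and number of layers are at most
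$$Cm\,kBJ\le\frac{Cm\,d^{19/2}}{\delta}\le\frac{C\log d}{\varepsilon\sqrt d}=o(1/\varepsilon).$$
Neither quantity depends on the subspaces.

### Step 6. Degree zero

Consider the torus in $G$ that rotates each plane, with equal angles in planes 2 and 3. It acts transitively on $\mathbb L_0$. For a large fixed $k_0$, each element of this torus is the $k_0$-th power of some $g$ so close to $I$ that (R) applies to $g(I+\xi^2Z_*)$. Thus each such rotation is the matrix $T(0,\varepsilon)$ of a stack with a fixed length and a fixed number of layers.

Choose an initial stack that maps $L_0$ to $\{y=0\}$, and a final stack that maps $\{y=0\}$ to $L_0'$. Between them insert the rounds of Step 5. Choose these rounds to take, for each $n\ge1$, the image of $L_n$ under the initial stack to the preimage of $L_n'$ under the final stack. They preserve $\{y=0\}$ in degree zero, by Lemma 8. This proves Proposition 5. ∎

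## 7. Proofs of the main results

At a given radius, let $L_n^{\rm free}$ be the space of real data $(x,y)$ of background modes of degree $n$ that are regular at the origin. It is spanned by the usual entire pressure and shear waves, one for each physically present component. Let $L_n^{\rm cav}$ be the space of real data with zero traction. It also has one dimension for each such component, since zero traction determines $\dot x$ from $x$.

The symplectic form is a constant multiple of Betti's boundary form, because both are the boundary term in Green's identity for $\mathcal L$. Hence both spaces are Lagrangian in each channel. For $n=0$ they split into lines. We complete them in the absent components so that they lie in $\mathbb L$, and in $\mathbb L_0$ when $n=0$.

### Proof of Theorem 4

Take $\varepsilon^{-1}=CM\log^{10}M$, with $C$ so large that Proposition 5 covers all degrees up to $M$. Start the stack at $R_1$. Its length is known in advance, so its outer radius is too. This radius tends to $R_1$ as $M\to\infty$.

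Choose the stack to map $L_n^{\rm cav}$ at $R_1$ to $L_n^{\rm free}$ at the outer radius. Then every entire wave of degree at most $M$ continues through the coating to a solution with zero traction on the cavity. Its scattered field is therefore zero. The density bounds follow from (4). ∎

### Proof of Theorem 1

Define $\varepsilon$ by $\kappa=2\mu/(\varepsilon R_1)^2$, and take $M$ from Proposition 5. Then $M\asymp\sqrt\kappa/\log^{10}\kappa$.

**High modes of background solutions.** Let $\phi$ be the background solution with traction $\psi'$. By (H1), $\|\phi\|_{H^1(\Omega)}\le C\|\psi'\|$. Fix $R_3>R_2$ with $\overline{B_{R_3}}\subset\Omega$. In $B_{R_3}$, write $\phi=\phi_{\rm lo}+\phi_{\rm hi}$, where $\phi_{\rm lo}$ contains the degrees $n\le M$. Both parts solve the background equation. By rotation invariance, the splitting is orthogonal in $H^1$ of each centred ball.

The Cartesian components of $\phi_{\rm hi}$ contain only spherical harmonics of degree at least $M$. So
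$$\|\phi_{\rm hi}\|_{L^2(\partial B_r)}\le(r/M)\|\nabla\phi_{\rm hi}\|_{L^2(\partial B_r)}.$$
Let $E(r)=\int_{B_r}|\nabla\phi_{\rm hi}|^2$. Integrating the equation against $\overline{\phi_{\rm hi}}$ over $B_r$, and using $\lambda+\mu>0$, gives
$$\mu E\le CM^{-2}E+CM^{-1}E'.$$
For large $M$ this implies $E'\ge cME$. Integrating from $R_2$ to $R_3$, we obtain a fixed $c_1>0$ with
$$\|\phi_{\rm hi}\|_{H^1(B_{R_2})}\le Ce^{-c_1M}\|\psi'\|. \tag{12}$$

**The cloak.** Let $R_*=(R_1+R_2)/2$. From the inside out, the cloak consists of:

1. the shell $R_1<r<R_1e^\varepsilon$, with density $1+\mathrm i$;
2. a mirror, made of $\lfloor c_3/\varepsilon\rfloor$ copies of the stack $T_+$ in (8);
3. a matching stack from Proposition 5, ending at a radius $r_*$;
4. the shell $r_*<r<R_2$, with density $1+\mathrm ie^{-c_1M}$.

Fix $c_3>0$ so small that $r_*<R_*$ for all small $\varepsilon$. The radius $r_*$ does not depend on the subspaces being matched. The asserted bounds on the density and on the number of layers follow from (4) and Proposition 5.

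For $n\le M$ we have $\xi=\varepsilon\nu_n=o(1)$, so $T_+=S+o(1)$. Let $L_n$ be the invariant subspace of $T_+$ for its eigenvalues near $2$. It is close to $\{y=0\}$, and
$$|T_+^{-1}v|\le\tfrac23|v|\qquad(v\in L_n). \tag{13}$$
Since $T_+$ is symplectic, (13) forces $L_n$ to be isotropic. Thus $L_n\in\mathbb L$, and $L_0=\{y=0\}$. Choose the matching stack to map $L_n$ to $L_n^{\rm free}$ at $r_*$.

**A test function that vanishes on the content.** Let $\Phi_{\rm lo}=\phi_{\rm lo}$ for $r\ge r_*$. Continue it inward to $r=R_1$ by solving the radial equations of the cloak. By interior regularity, the data of its modes at $r_*$ have $\ell^2$ norm at most $C\|\psi'\|$.

The coefficients in (3) are uniformly bounded for $n\le M$. So crossing the matching stack inward multiplies the data by at most $e^{o(1/\varepsilon)}$. The data then lie in the complexification of $L_n$. By (13), crossing the mirror multiplies them by at most $(2/3)^{\lfloor c_3/\varepsilon\rfloor}$. Shell 1 has length $1$ in the variable $t$, and passing to Sobolev norms costs only a power of $\varepsilon^{-1}$. Hence
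$$\|\Phi_{\rm lo}\|_{H^1(\text{shell 1})}\le Ce^{-c/\varepsilon}\|\psi'\|. \tag{14}$$

Let $\chi_1$ be a smooth radial cutoff that rises from $0$ to $1$ inside shell 1, with $\|\chi_1\|_{C^2}\le C\varepsilon^{-2}$. Let $\chi_2$ be a fixed radial cutoff that rises from $0$ to $1$ inside $R_*<r<R_2$. Define
$$\Phi=\chi_1\Phi_{\rm lo}+\chi_2\phi_{\rm hi}\ \text{ in }B_{R_2},\qquad \Phi=\phi\ \text{ in }\Omega\setminus B_{R_2}.$$
Then $\Phi\in H^1(\Omega)\cap H^2_{\rm loc}(\Omega)$, and $\Phi=0$ on $B_{R_1}$.

The residual $f=\mathcal L\Phi+\omega^2\rho\Phi$ is supported in shells 1 and 4. In these shells it equals, respectively,
$$[\mathcal L,\chi_1]\Phi_{\rm lo}\qquad\text{and}\qquad[\mathcal L,\chi_2]\phi_{\rm hi}+\mathrm i\omega^2e^{-c_1M}\Phi .$$
By (12), (14) and $M=o(1/\varepsilon)$,
$$\int_{\text{shells 1, 4}}\frac{|f|^2}{\operatorname{Im}\rho}\le Ce^{-c_1M}\|\psi'\|^2. \tag{15}$$

**The estimate.** Let $u$ be any $H^1$ solution of (1), for any content. Let $u_0$ be the background solution with the same traction $\psi$. All pairings below are bilinear, and $\|u-u_0\|$ is the norm in $H^{1/2}(\partial\Omega)^N$.

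Test (1) with $\bar u$ and take imaginary parts. Since $\langle\psi,\bar u_0\rangle$ is real,
$$\omega^2\int_\Omega\operatorname{Im}\rho\,|u|^2\le\|\psi\|\,\|u-u_0\|. \tag{16}$$

Next, test (1) with $\Phi$, and test the equation for $\Phi$ with $u$. This gives $\langle\psi',u\rangle-\langle\psi,\phi\rangle=\int f\cdot u$. Reciprocity in the background gives $\langle\psi,\phi\rangle=\langle\psi',u_0\rangle$. By Cauchy–Schwarz, (15) and (16),
$$|\langle\psi',u-u_0\rangle|=\Big|\int f\cdot u\Big|\le Ce^{-c_1M/2}\,\|\psi'\|\,\big(\|\psi\|\,\|u-u_0\|\big)^{1/2}.$$
Taking the supremum over $\|\psi'\|\le1$ yields
$$\|u-u_0\|\le Ce^{-c_1M}\|\psi\|. \tag{17}$$

It remains to prove existence. By Gårding's inequality in $B_{R_1}$ and Korn's inequality outside it, problem (1) is Fredholm. Its bilinear form is symmetric, so (1) is solvable exactly when $\psi$ annihilates the traces of the homogeneous solutions. By (17) with $\psi=0$, all these traces vanish. Hence $\Lambda$ is well defined, and (17) is the asserted bound. ∎

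### Proof of Corollary 3

Fix concentric balls $B_{R_1}\Subset B_{R_2}\Subset\Omega$. Fix $h_1$ so small that $h_1D\Subset B_{R_1}$, and set $F=F_{h_1}$. Take the medium of Theorem 1 with $\kappa=h^{-N}$, fill $B_{R_1}\setminus\frac{h_1}2D$ with background material, and push the result forward by $F$.

The stiffness is then $F_*\mathcal C^0$, and the density is $(\rho/\det\nabla F)\circ F^{-1}$. These have the stated properties because $F$ is fixed. A content of $\frac12D$ pulls back by a dilation. Together with the filling, it forms a content of $B_{R_1}$.

A bi-Lipschitz change of variables that fixes $\partial\Omega$ preserves the weak form of (1), and hence preserves $\Lambda$ [7, Lemma 2.1]. Theorem 1 now gives the estimate. ∎

### Proof of Theorem 2

Suppose that for both contents $\Lambda$ is well defined and $\|\Lambda-\Lambda_0\|\le\eta$. We may assume that $\eta$ is below a small fixed constant.

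Let $\phi=v_0(r)e_r$ be a fixed nonzero entire radial pressure wave, and let $\psi$ be its traction. Let $u_1,u_2$ be solutions for the two contents. Let $v_j(r)$ be the spherical mean of $u_j\cdot e_r$.

In $\Omega\setminus\overline{B_{R_2}}$, apply Betti's formula to $u_j-\phi$ and each of two independent radial background solutions on $\mathbb R^N\setminus\{0\}$. On $\partial\Omega$, the field $u_j-\phi$ has zero traction and trace $O(\eta)$. It follows that
$$(v_j,v_j')(R_2)=(v_0,v_0')(R_2)+O(\eta).$$
In particular, these two vectors have norm at least $c$. Also, the Wronskian $W=r^{N-1}(v_1v_2'-v_1'v_2)$ is $O(\eta)$ at $R_2$.

On $(R_1,R_2)$, both $v_1$ and $v_2$ solve
$$(\lambda+2\mu)\Big(v''+\frac{N-1}rv'-\frac{N-1}{r^2}v\Big)+\omega^2\rho v=0 .$$
So $W$ is constant there. Gronwall's inequality for $(\sqrt\kappa\,v,v')$ gives $|(v_j,v_j')(R_1)|\ge ce^{-C\sqrt\kappa}$.

The vector $(v_j,v_j')(R_1)$ lies on the fixed complex line of data of regular radial solutions for content $j$. These two lines are distinct. Indeed, by Green's identity, $\operatorname{Im}(v'\bar v)(R_1)$ vanishes for density $1$, and it is nonzero for every nontrivial solution with density $1+\mathrm i$.

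Therefore $|W|\ge ce^{-2C\sqrt\kappa}$ at $R_1$. Together with $|W|\le C\eta$, this proves the theorem. ∎
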